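\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\D}{\Delta}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{\sc Lattice points in nonrational convex polytopes: a Riemann--Roch theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

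\begin{document}
\maketitle

\begin{abstract}
We extend the Riemann--Roch formula for the number of lattice points in a rational polytope to every convex polytope, simple or not, whose facet normals have algebraic coordinates. The Todd operator becomes an infinite sum with small denominators. We prove that its coefficients converge up to an explicit order, and that the truncated operator, applied to the volume, counts the lattice points of a polytope of size $t$ with an error $O(t^{\kappa+\eps})$. The exponent $\kappa$ is a rational number, determined by the position of the normal fan relative to the rational subspaces, and it is zero in general position. We also determine the exact exponent of the difference between the number of points and the volume, for lattices and for cut-and-project sets. It need not be an integer.
\end{abstract}

\medskip
{\small 2020 \textit{Mathematics Subject Classification.} Primary: 52B20, 11P21. Secondary: 11J87, 53D20, 52C23.}

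\section*{Introduction}

Let $\dd$ be a real vector space of dimension $n$ with a lattice $L$, and let $\D\subset\dd^*$ be a convex polytope. If $\D$ is rational, the points of the dual lattice $L^*$ in $\D$ are counted by the Riemann--Roch theorem on a toric variety. Khovanskii and Pukhlikov \cite{kp} wrote the answer, for Delzant polytopes, as a Todd operator applied to the volume. Guillemin \cite{gu} and Brion and Vergne \cite{bv} treated simple rational polytopes, where one sums over the elements of finite isotropy groups.

For a nonrational polytope there is no toric variety. Prato \cite{p}, in the simple case, and Battaglia \cite{b}, in general, replace it by a symplectic space built from quasifolds, whose isotropy groups can be infinite. Battaglia asks how these spaces are related to three properties of the polytope: its volume, the Hard Lefschetz theorem, and its number of lattice points. This paper is about the last one.

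The counting problem is older than toric geometry. Hardy and Littlewood \cite{hl} studied the triangle $x_1,x_2\geq0$, $\omega_1x_1+\omega_2x_2\leq t$. If $\omega_1/\omega_2$ is algebraic and irrational, their work and Roth's theorem show that it contains
\[
\frac{t^2}{2\omega_1\omega_2}+\frac{t}{2\omega_1}+\frac{t}{2\omega_2}+O(t^{\eps})
\]
integer points. Spencer \cite{sp} treated almost all coordinate simplices in higher dimensions. Skriganov \cite{sk} proved that the volume alone counts the points up to $O(t^\eps)$ for algebraic polytopes satisfying a linear independence hypothesis, which excludes rational facets. Borda \cite{bo} found the polynomial main term for coordinate simplices and cross-polytopes with independent algebraic weights, with the error exponent $\frac{(n-1)(n-2)}{2n-3}+\eps$. These results concern special shapes, or polytopes that are as irrational as possible. We know of no asymptotic formula for an arbitrary algebraic polytope, where rational and irrational directions mix in every dimension.

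We prove such a formula. Let $\Sigma$ be the normal fan of $\D$, refined without new rays if $\D$ is not simple. For the span $N$ of a cone of $\Sigma$ and a rational subspace $S$ that meets it, consider the number
\[
n-\frac{\dim N\cdot\dim S}{\dim(N\cap S)} .
\]
Let $\theta$ be the largest of these numbers, and let $\kappa$ be the largest for which $N\cap S$ is not rational. Suppose that the facet normals are algebraic and not all rational. Then the following hold.

\begin{itemize}
\item The Todd operator of $\Sigma$ has convergent coefficients in all orders below $n-\kappa$. Applied to the volume, it counts the lattice points of any polytope with these normals and of size $t$, up to $O(t^{\kappa+\eps})$ (Theorem~\ref{rr}). No independence hypothesis is needed.
\item If the irrational facets are in general position, then $\kappa=0$. The formula of Khovanskii and Pukhlikov then holds up to $O(t^\eps)$, with a Todd factor for each rational facet and none for the others (Corollary~\ref{general}).
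\item The largest difference between the number of points and the volume is of order $t^{\theta+o(1)}$. A similar formula gives the exponent for the points of a quasilattice selected by a polyhedral window (Theorem~\ref{disc}). The exponent $\theta$ is attained by the dilates of one generic simple polytope, and by the dilates of any simplex (Theorem~\ref{single}).
\end{itemize}

\noindent In particular the Hardy--Littlewood asymptotics extend, with error $O(t^\eps)$, to every rational cone cut by an algebraic hyperplane with independent coefficients. For the coordinate simplex this can also be approached by Spencer's method, and we claim no priority for that special case.

We use two known tools. One is the decomposition of Lawrence \cite{la} and Varchenko \cite{va}, which Karshon, Sternberg and Weitsman \cite{ksw} combined with twisted Todd operators in the rational case. The other is Schmidt's strong subspace theorem \cite{sch}, whose reading in terms of slopes goes back to Faltings and W\"ustholz \cite{fw}. Poisson summation and Schmidt's theorem already appear together in \cite{sk,bo}; see \cite{dlr} for the Fourier transform of a real polytope. The new point is Lemma~\ref{small}. It shows that a small but nonzero denominator always comes from an irrational intersection $N\cap S$, and it measures the contribution of that intersection.

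Section~1 contains the preliminaries. In Section~2 we construct the Todd operator, state the main theorem and introduce two examples. Section~3 contains the estimates and Section~4 the proof of the main theorem. In Section~5 we compute the order of the discrepancy and resume the examples.

\section{Preliminaries about polytopes and boxes}

Lebesgue measures are normalized so that $L$ and $L^*$ have covolume $1$, and $\ee(x)=\exp(2\pi ix)$. A subspace of $\dd$ is \emph{rational} if it is spanned by vectors of $L$. A vector is \emph{algebraic} if its coordinates in a basis of $L$ are algebraic numbers.

Let $\Sigma$ be a complete simplicial fan in $\dd$, with rays generated by $X_1,\dots,X_d$. We identify a cone with the set $I$ of the indices of its rays, and write $\dd_I$ for its span. The letter $\sigma$ always denotes a maximal cone. The coordinates of a vector $\zeta$ in the basis $(X_j)_{j\in\sigma}$ are written $\zeta_j^\sigma$, or simply $\zeta_j$. Let $\RR$ be the set of indices of the rational rays; for $j\in\RR$ we take $X_j$ primitive in $L$. The fan is \emph{algebraic} if all the $X_j$ are. Implied constants may depend on $L$, $\Sigma$ and $\eps>0$.

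For $h\in\R^d$ put
\[
\D(h)=\bigcap_{j=1}^d\{\mu\in\dd^*\mid\langle\mu,X_j\rangle+h_j\geq0\}.
\]
Let $\KK$ be the open cone of those $h$ for which $\D(h)$ is simple with normal fan $\Sigma$. We assume that $\KK\neq\emptyset$. Every $n$-dimensional polytope is of the form $\D(h)$ with $h\in\overline\KK$, for some $\Sigma$ whose rays are its inward facet normals. Indeed, a small generic change of $h$ makes it simple and keeps all its facets, and only finitely many fans can occur.

For arbitrary $h\in\R^d$, let $v_\sigma$ be the solution of $\langle v_\sigma,X_j\rangle=-h_j$, $j\in\sigma$. Let $y_j$ be the indicator function of $\{\langle\mu,X_j\rangle+h_j<0\}$, and set
\begin{equation}\label{chi}
\chi_h=\sum_{I\in\Sigma}(-1)^{|I|}\prod_{j\in I}y_j,\qquad c_\sigma=|\det(X_j)_{j\in\sigma}|^{-1}.
\end{equation}

\begin{prop}[Lawrence, Varchenko]\label{lv}
The function $\chi_h$ vanishes outside the convex hull of the points $v_\sigma$. If $h\in\overline\KK$, it is the indicator function of $\D(h)$. For generic complex $\zeta$,
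\[
\int\chi_h(\mu)e^{-\langle\mu,\zeta\rangle}d\mu=\sum_\sigma c_\sigma\prod_{j\in\sigma}\frac{e^{\zeta_jh_j}}{\zeta_j}.
\]
\end{prop}

\begin{proof}
Take $g\in\dd$ with all $g_j^\sigma\neq0$, and put $\sigma^-=\{j\in\sigma\mid g^\sigma_j<0\}$. A relative interior point of a cone $I$, moved slightly in the direction $g$, enters exactly one maximal cone $\sigma$. This cone is characterized by $\sigma^-\subset I\subset\sigma$. Hence
\[
\chi_h=\sum_\sigma\prod_{j\in\sigma^-}(-y_j)\prod_{j\in\sigma\setminus\sigma^-}(1-y_j).
\]
The term of $\sigma$ is supported in $\{\langle\mu-v_\sigma,g\rangle\geq0\}$. Varying $g$ gives the first claim. If $h\in\overline\KK$, the $v_\sigma$ lie in $\D(h)$, and on $\D(h)$ all the $y_j$ vanish. This gives the second claim. For the third, integrate term by term with $\operatorname{Re}\zeta=g$.
\end{proof}

It follows that $\Vol(h)=\int\chi_h$ is a homogeneous polynomial of degree $n$, equal to $\vol\D(h)$ on $\overline\KK$. Write $\partial_j=\partial/\partial h_j$. Then $\partial^\alpha\Vol=0$ unless the support of $\alpha\in\N^d$ is a cone of $\Sigma$. For $h\in\KK$ and $I\in\Sigma$, the number $\prod_{j\in I}\partial_j\Vol(h)$ is a positive multiple of the volume of the face with normal cone $I$.

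Now fix an algebraic basis $(X_j)_{j\in\sigma}$ of $\dd$ and real weights $c_j$. For $q>1$ and $u\in\R$ put
\[
\Pi(q)=\{x\in\dd\mid |x_j|\leq q^{c_j}\text{ for all }j\},\qquad N_u=\operatorname{Span}\{X_j\mid c_j>u\}.
\]
Let $S$ be a subspace. A basis of $S$ adapted to the filtration $S\cap N_u$ shows that the volume of $\Pi(q)\cap S$ in $S$ is comparable to $q^{w(S)}$, where
\begin{equation}\label{w}
w(S)=\int_0^\infty\dim(S\cap N_u)\,du-\int_{-\infty}^0\bigl(\dim S-\dim(S\cap N_u)\bigr)du .
\end{equation}
In particular $w(\dd)=\sum c_j$. Let $\lambda_1(q)\leq\dots\leq\lambda_n(q)$ be the successive minima of $\Pi(q)$ with respect to $L$.

\begin{thm}[Schmidt {\cite[Ch.~VI, Theorem 3A]{sch}}]\label{schmidt}
Suppose that, for some $s<n$ and $\delta>0$, we have $\lambda_s(q)<q^{-\delta}\lambda_{s+1}(q)$ on an unbounded set of values of $q$. Then there is a rational subspace $S$ of dimension $s$ such that, on an unbounded subset, the first $s$ minima are attained at points of $S$.
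\end{thm}

Schmidt assumes $\sum c_j=0$. One reduces to that case by a homothety.

\begin{lemma}[Boxes]\label{box}
Let $q\to\infty$ along a sequence. Let $B(q)$ be boxes $\{|x_j|\leq q^{c_j+o(1)}\}$, each containing a nonzero point of $L$. After passing to a subsequence, there is a rational subspace $S\neq0$ such that
\[
B(q)\cap L\subset S,\qquad \#(B(q)\cap L)\leq q^{w(S)+o(1)},
\]
and $w(R)\leq w(S)$ for every rational $R\subset S$. In particular $w(S)\geq0$.
\end{lemma}

\begin{proof}
Along a subsequence we have $\lambda_i(q)=q^{-\nu_i+o(1)}$, with $\nu_1\geq\dots\geq\nu_n$. The hypothesis gives $\nu_1\geq0$. Let $s$ be the last index with $\nu_s\geq0$. Let $S$ be given by Theorem~\ref{schmidt}, or let $S=\dd$ if $s=n$. A lattice point outside $S$ has gauge at least $\lambda_{s+1}(q)$ with respect to $\Pi(q)$, so it does not lie in $B(q)$ for large $q$.

Minkowski's second theorem in $S$ gives $w(S)=\nu_1+\dots+\nu_s$. In a rational subspace $R\subset S$ of dimension $r$ it gives $w(R)\leq\nu_1+\dots+\nu_r\leq w(S)$. Finally, the number of lattice points in a symmetric convex body with minima $\lambda_i$ is $\ll\prod\max(1,1/\lambda_i)$. For $B(q)$ this is $q^{w(S)+o(1)}$.
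\end{proof}

\section{The construction}

\begin{defn}[The exponents]\label{exponents}
Let $\theta$ be the maximum of
\[
n-\frac{|I|\,\dim S}{\dim(S\cap\dd_I)}
\]
over the cones $I\in\Sigma$ and the rational subspaces $S$ with $S\cap\dd_I\neq0$. If $\Sigma$ has an irrational ray, let $\kappa$ be the maximum over those pairs for which $S\cap\dd_I$ is not rational.
\end{defn}

The pair formed by an irrational ray and $S=\dd$ shows that $\kappa\geq0$. An irrational intersection forces $\dim S\geq2$, so $\kappa\leq n-2$.

To each index $j$ and each $u\in\R$ we attach a power series in $z$:
\[
\Td_j(z,u)=\frac{z}{1-\ee(u)e^{-z}}\quad(j\in\RR),\qquad
\Td_j(z,u)=\frac{z}{z-2\pi iu}\quad(j\notin\RR).
\]
Write $\tau_{j,a}(u)$ for the coefficient of $z^a$. For $j\notin\RR$ and $a\geq1$, it equals $-(2\pi iu)^{-a}$ if $u\neq0$, and $0$ if $u=0$.

Denote by $[h]$ the vector obtained from $h$ by replacing $h_j$ with its integer part for each $j\in\RR$. The functions $\chi_h$ and $\chi_{[h]}$ agree on $L^*$.

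\begin{defn}[Todd coefficients]\label{todd}
Let $h=[h]$, and let $\alpha\in\N^d$ have support $J\in\Sigma$. Put
\begin{equation}\label{balpha}
b_\alpha(h)=\sum_m\ \prod_{j\in J}\ee(-m_jh_j)\,\tau_{j,\alpha_j}(m_j),
\end{equation}
where $m=\sum_{j\in J}m_jX_j$ runs over $L\cap\dd_J$ modulo $\bigoplus_{j\in J\cap\RR}\Z X_j$. Thus $b_0=1$. If the support of $\alpha$ is not a cone, put $b_\alpha=0$.
\end{defn}

\begin{thm}[Riemann--Roch]\label{rr}
Let $\Sigma$ be algebraic, with at least one irrational ray. If $|\alpha|<n-\kappa$, the series \eqref{balpha} converges absolutely, and uniformly in $h$. For all $t\geq1$ and all $h\in\overline\KK$ with $|h|\leq t$,
\[
\#(\D(h)\cap L^*)=\sum_{|\alpha|<n-\kappa}b_\alpha([h])\,(\partial^\alpha\Vol)([h])+O(t^{\kappa+\eps}).
\]
\end{thm}

The coefficients are bounded and almost periodic, and $b_\alpha$ depends only on the cone that supports $\alpha$. The $h_j$ are arbitrary real numbers, so translates and real dilates are included.

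\begin{remark}
Take the quasilattice $Q=L+\sum\Z X_j$ in the construction of \cite{p,b}. The resulting space is a symplectic quotient of $\mathbb C^d$ by the kernel of the homomorphism $T^d\to\dd/Q$. A vector $m\in L\cap\dd_J$ defines the element $(\ee(m_j))$ of this kernel, and this element fixes the points over the face with normal cone $J$. So \eqref{balpha} is a sum over twisted sectors of the quasifold. When all the rays are rational the sums are finite, and the formula with all $\alpha$ included is the exact formula of \cite{bv,gu}.
\end{remark}

We shall use the elementary inequality
\begin{equation}\label{elem}
\frac{\dim N\cdot\dim S}{\dim(N\cap S)}\geq\dim(N+S).
\end{equation}
It holds because $ks-a(k+s-a)=(k-a)(s-a)$.

\begin{cor}[General position]\label{general}
Let $\Sigma$ be as in Theorem~\ref{rr}. Suppose that for every $I\in\Sigma$ and every rational $S$, either $S\cap\dd_I\subset\dd_{I\cap\RR}$ or $S+\dd_I=\dd$. Then $\kappa=0$, and only derivatives $\partial_j$ with $j\in\RR$ occur in Theorem~\ref{rr}. If moreover the rational generators of each cone form part of a basis of $L$, then
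\[
\#(\D(h)\cap L^*)=\Bigl(\prod_{j\in\RR}\frac{\partial_j}{1-e^{-\partial_j}}\Vol\Bigr)([h])+O(t^\eps).
\]
\end{cor}

\begin{proof}
In the first case $S\cap\dd_I=S\cap\dd_{I\cap\RR}$ is rational. In the second case \eqref{elem} applies. So $\kappa=0$. Taking for $S$ a rational line shows that $L\cap\dd_J\subset\dd_{J\cap\RR}$ when $|J|<n$. Hence $b_\alpha=0$ if $|\alpha|<n$ and the support of $\alpha$ is not contained in $\RR$. Under the last hypothesis each remaining sum \eqref{balpha} has only the term $m=0$. The terms with $|\alpha|=n$ are constants and go into the error.
\end{proof}

The following two examples will be resumed in the last section.

\begin{example}\label{cone}
Let $C\subset\dd^*$ be a pointed rational cone of dimension $n$. Let $\xi$ be an algebraic vector that is positive on $C\setminus\{0\}$ and spans an irrational line. Consider $\D_t=\{\mu\in C\mid\langle\mu,\xi\rangle\leq t\}$. This polytope is nonrational, and it is nonsimple unless $C$ is simplicial. Its lattice points count the monomials of weight at most $t$ on an affine toric variety with Reeb vector $\xi$.
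\end{example}

\begin{example}\label{half}
Let $L=\Z^5$. Consider a simplex with inward normals
\[
X_j=(a_j,\,b_j,\,c_j,\,u_j,\,\omega u_j),\quad j=1,2,3,
\]
and $X_4,X_5,X_6$. Choose $\omega$, the $a_j,b_j,c_j,u_j$ and the coordinates of $X_4,X_5,X_6$ to be real algebraic numbers that satisfy no polynomial relation over $\Q$ of degree at most $6$. Such choices are dense, so we can arrange that the six vectors span $\R^5$ positively.
\end{example}

\section{Fourier coefficients and small denominators}

Fix a smooth probability density $\varphi$ with compact support in $(0,1)$, and numbers $\delta_j\in[0,1]$. We average $\chi_h$ over small increases of the $h_j$:
\[
f=\int\chi_{(h_j+\delta_ju_j)_j}\prod_j\varphi(u_j)\,du,\qquad \Phi_j(z)=\int e^{\delta_jzu}\varphi(u)\,du .
\]
If all the $\delta_j$ are positive, $f$ is smooth with compact support. Put $\hat f(\xi)=\int f(\mu)\ee(\langle\mu,\xi\rangle)d\mu$.

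We say that $\xi\in\dd$ is \emph{carried by} $I\in\Sigma$ if $\xi=\sum_{j\in I}\xi_jX_j$ with all $\xi_j\neq0$. A vector can be carried by several cones. Given $I$, we set $\xi_j=0$ for $j\notin I$ and define
\[
\TT_{I,\xi}(z)=\prod_{j\in I}\ee(-\xi_jh_j)\ \prod_{j=1}^d\Phi_j(z_j-2\pi i\xi_j)\,\frac{z_j}{z_j-2\pi i\xi_j}.
\]
This is a power series in $z_1,\dots,z_d$. The last fraction is $1$ when $\xi_j=0$. In the operator $\TT_{I,\xi}(\partial)$ the exponential factor is treated as a constant. For $t\geq1$ put
\[
W_\sigma(\xi)=\prod_{j\in\sigma}\frac{\min(t,1/|\xi_j|)}{1+\delta_j|\xi_j|}.
\]

\begin{lemma}[Fourier coefficients]\label{fourier}
{\rm(i)} We have $\hat f(\xi)=\sum_I\TT_{I,\xi}(\partial)\Vol(h)$, where $I$ runs over the cones that carry $\xi$.

{\rm(ii)} If $|h|\leq t$, then $\hat f(\xi)\ll\sum_\sigma W_\sigma(\xi)$.

{\rm(iii)} There is a constant $K\geq1$ with the following property. Call $\xi$ \emph{bad in} $\sigma$ if $0<|\xi^\sigma_j|\leq K/t$ for some $j\in\sigma$. If $|h|\leq t$, then
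\[
\hat f(\xi)=\sum_I{}'\ \TT_{I,\xi}(\partial)\Vol(h)+O\Bigl(\sum_{\sigma:\ \xi\text{ bad in }\sigma}W_\sigma(\xi)\Bigr),
\]
where $I$ runs over the cones that carry $\xi$ with $|\xi_j|>K/t$ for all $j\in I$.
\end{lemma}

\begin{proof}
By Proposition~\ref{lv},
\[
\int f(\mu)e^{-\langle\mu,\zeta\rangle}d\mu=\sum_\sigma V_\sigma(\zeta),\qquad V_\sigma(\zeta)=c_\sigma\prod_{j\in\sigma}\frac{e^{\zeta_jh_j}\Phi_j(\zeta_j)}{\zeta_j}.
\]
Fix $g\in\dd$ with all $g_j^\sigma\neq0$, and put $\zeta=-2\pi i\xi+zg$. The left side is an entire function of $z$. So $\hat f(\xi)$ is the sum of the means of the $V_\sigma$ on any circle $|z|=r$ that avoids their poles. For small $r$ these means are the constant terms of the Laurent series at $z=0$.

(i) Let $U_\sigma=c_\sigma\prod_{j\in\sigma}e^{zg_jh_j}/(zg_j)$. The coefficients of this Laurent series are polynomials in $h$, and the constant term of $\sum_\sigma U_\sigma$ is $\Vol(h)$. The operator $\partial_j$ multiplies $U_\sigma$ by $zg_j^\sigma$ if $j\in\sigma$, and annihilates it otherwise. Let $I$ carry $\xi$. Then $\TT_{I,\xi}(\partial)U_\sigma$ equals $V_\sigma$ if $I\subset\sigma$, and $0$ otherwise. Therefore the constant terms of the $V_\sigma$ with $\sigma\supset I$ add up to $\TT_{I,\xi}(\partial)\Vol(h)$. Each $\sigma$ contains exactly one cone that carries $\xi$, and (i) follows.

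(ii) Consider the radii $4^p/t$, $p\in\N$. For each pair $(\sigma,j)$, at most one of them lies strictly within a factor $2$ of $2\pi|\xi_j^\sigma/g_j^\sigma|$. So there is such a radius $r$, with $p$ bounded in terms of $\Sigma$, for which $|\zeta_j^\sigma|\gg\max(|\xi_j^\sigma|,1/t)$ on $|z|=r$ for all $\sigma$ and $j$. On this circle $e^{\zeta_jh_j}\ll1$, and an integration by parts gives $\Phi_j(\zeta_j)\ll(1+\delta_j|\xi_j|)^{-1}$. Hence $V_\sigma\ll W_\sigma(\xi)$ there.

(iii) Choose $K$ so that $|\xi^\sigma_j|>K/t$ implies $2\pi|\xi_j^\sigma|>r|g_j^\sigma|$. If $\xi$ is not bad in $\sigma$, then $V_\sigma$ has no pole in $0<|z|\leq r$, and its mean is its constant term. Whether $\xi$ is bad in $\sigma$ depends only on the cone $I\subset\sigma$ that carries $\xi$. So we can group these terms as in (i), and bound the others as in (ii).
\end{proof}

For the rest of this section $\Sigma$ is algebraic and has an irrational ray.

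\begin{lemma}[Small denominators]\label{small}
Let $B=\{x\mid|x_j|\leq T_j,\ j\in\sigma\}$, with $\eta=\min T_j\leq1$, and put $M=\max(2,1/\eta,T_j)$. Suppose that $B$ contains a point $m\in L$ such that $m_j\neq0$ for some $j$ with $T_j=\eta$. Then
\[
\#(B\cap L)\ll M^\eps\,\eta^{-\kappa}\prod_{j\in\sigma}T_j .
\]
\end{lemma}

\begin{proof}
We always have the trivial bound $\#(B\cap L)\ll\prod\max(1,T_j)\leq\eta^{-n}\prod T_j$. Suppose that the lemma fails for some $\eps$. Then it fails along a sequence of boxes with $q=M\to\infty$ and $T_j=q^{c_j+o(1)}$. Let $\gamma=-\min c_j$. By the trivial bound, $\gamma>0$. Take $S$ from Lemma~\ref{box}. It suffices to prove that
\begin{equation}\label{goal}
w(S)-w(\dd)\leq\gamma\kappa .
\end{equation}
Put $s=\dim S$, $a(u)=\dim(S\cap N_u)$ and $k(u)=\dim N_u$. Each $N_u$ is the span of a face of $\sigma$. By \eqref{w},
\begin{equation}\label{excess}
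w(S)-w(\dd)=\gamma(n-s)-\int_{-\gamma}^\infty\bigl(k(u)-a(u)\bigr)du .
\end{equation}
Let $u_0$ be the least $u\geq-\gamma$ for which $S\cap N_u$ is rational. It exists because $N_u$ is a right-continuous step function that is eventually zero. Put $R=S\cap N_{u_0}$ and $r=\dim R$.

We claim that $u_0\geq0$. Suppose not. The point $m$ lies in $S$, and its coordinates with $c_j\leq u_0$ tend to $0$. So its image in $S/R\subset\dd/N_{u_0}$ tends to $0$. Since $R$ is rational, the image of $L\cap S$ in $S/R$ is discrete. Hence $m\in R\subset N_{u_0}$ for large $q$. But $m$ has a nonzero coordinate with $c_j=-\gamma\leq u_0$, which is a contradiction.

Next, Lemma~\ref{box} gives
\[
0\leq w(S)-w(R)=-\gamma(s-r)+\int_{-\gamma}^{u_0}\bigl(a(u)-r\bigr)du .
\]
Therefore $\int_{-\gamma}^{u_0}a(u)\,du\geq\gamma s+ru_0\geq\gamma s$.

For $-\gamma\leq u<u_0$ the space $S\cap N_u$ is irrational. By the definition of $\kappa$ we then have $k(u)\geq p\,a(u)$, where $p=\max(1,(n-\kappa)/s)$. So the integral in \eqref{excess} is at least $(p-1)\gamma s\geq\gamma(n-\kappa-s)$. This proves \eqref{goal}.
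\end{proof}

From now on we take $\delta_j=1$ for $j\in\RR$ and $\delta_j=\delta$ for $j\notin\RR$. Let $L_I$ be the set of lattice vectors carried by $I$. For $m\in L_I$, and for $\beta\in\N^d$ with support $I$, put
\[
|m|^{-\beta}=\prod_{j\in I}|m_j|^{-\beta_j},\qquad \omega_\delta(m)=\prod_{j\in I}(1+\delta_j|m_j|)^{-1},
\]
\[
\eta(m)=\min(1,|m_j|:j\in I),\qquad M(m)=\max(2,1/\eta(m),|m_j|:j\in I).
\]

\begin{lemma}[The series]\label{series}
Fix $A\geq1$. Let $t>K$ and $\delta=t^{-A}$. In {\rm(ii)--(iv)}, $\beta$ has support $I\in\Sigma$ and $m$ runs over $L_I$.
\begin{enumerate}
\item[\rm(i)] The sum of $W_\sigma(m)$ over all $m\in L$ that are bad in $\sigma$ is $\ll t^{\kappa+\eps}$.
\item[\rm(ii)] $\sum_{\eta(m)>K/t}\omega_\delta(m)|m|^{-\beta}\ll t^{\max(0,\kappa+|\beta|-n)+\eps}$.
\item[\rm(iii)] If $|\beta|<n-\kappa$, then $\sum_{\eta(m)\leq K/t}\omega_\delta(m)|m|^{-\beta}\ll t^{\kappa+|\beta|-n+\eps}$.
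\item[\rm(iv)] If $|\beta|<n-\kappa$, there is $c>0$ such that $\sum_{M(m)>M_0}\omega_0(m)|m|^{-\beta}\ll M_0^{-c}$ for all $M_0\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\eta=K/t$. Group the vectors $m$ according to the least $T_j\in\eta2^{\N}$ with $|m_j|\leq T_j$. In each group $W_\sigma(m)\ll(1+\delta\max T_j)^{-1}\prod T_j^{-1}$. If a group contains a bad vector, Lemma~\ref{small} applies to its box. So the group contributes $\ll M^\eps t^\kappa(1+\delta\max T_j)^{-1}$. The sum over $T$ is $\ll t^{\kappa+O(\eps)}$.

(ii), (iii) Consider the block of those $m\in L_I$ with $T_j/2<|m_j|\leq T_j$ for $j\in I$, where $T_j\in2^\Z$. Put $\eta=\min(1,T_j)$ and $M=\max(2,1/\eta,T_j)$. Let $G(T)$ be the sum of $|m|^{-\beta}$ over the block.

Choose $\sigma\supset I$ and set $T_j=\eta$ for $j\in\sigma\setminus I$. If $\eta<1$ apply Lemma~\ref{small}, and if $\eta=1$ use the trivial bound. We find that the block has $\ll M^\eps\eta^{n-|I|-\kappa}\prod_{j\in I}T_j$ points. Hence
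\begin{equation}\label{block}
G(T)\ll M^\eps\eta^{\,n-|\beta|-\kappa}.
\end{equation}
Multiply by $(1+\delta\max T_j)^{-1}$ and sum over the blocks with $\eta\gg1/t$, or over those with $\eta\ll1/t$. This gives (ii) and (iii).

(iv) Let $S$ be the span of $L\cap\dd_I$. No irrational $X_j$ with $j\in I$ lies in $S$. Otherwise the pair $(\{j\},S)$ would give $\kappa\geq n-\dim S\geq n-|\beta|$. So forgetting the coordinate $m_j$ maps $L\cap\dd_I$ injectively onto a discrete group, and the block has $\ll\prod_{i\neq j}\max(1,T_i)$ points.

Put $Y=\max(1,T_j:j\in I\setminus\RR)$. We obtain $G(T)\ll Y^{-1}\eta^{-|\beta|}$. The exponent of $\eta$ in \eqref{block} is positive. So a weighted geometric mean of the two bounds gives $G(T)\ll M^\eps(\eta/Y)^{c'}$, with $c'>0$ independent of $\eps$. The weight $\omega_0$ supplies the decay in the rational coordinates. Thus the block contributes $\ll M^{-c''}$ for some $c''>0$. There are $\ll(\log M)^n$ blocks with a given $M$, and (iv) follows.
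\end{proof}

\section{The Riemann--Roch theorem}

\noindent\textbf{Proof of Theorem~\ref{rr}.}
We may replace $h$ by $[h]$, provided that we prove the formula for
\[
\mathcal N(h)=\sum_{\mu\in L^*}\chi_h(\mu)
\]
and for all $h=[h]\in\R^d$ with $|h|\leq t$. We may also assume that $t>K$. Put $\delta=t^{-A}$, where $A\geq n$ will be fixed in Step (b). We divide the proof into four steps.

\medskip\noindent\textit{(a) Summing over the rational directions.}
Let $\alpha$ have support $J\in\Sigma$. The coefficient of $z^\alpha$ in $\TT_{I,m}$ vanishes unless $I\subset J$. The Taylor coefficients of $\Phi_j$ at $-2\pi im_j$ are $\ll(1+\delta_j|m_j|)^{-1}$. So the coefficient of $z^\alpha$ is
\begin{equation}\label{coef}
\ll\omega_\delta(m)\sum_\beta|m|^{-\beta},
\end{equation}
where $\beta\leq\alpha$ runs over the multi-indices with support $I$. For $|\alpha|<n-\kappa$, let $b^\delta_\alpha(h)$ be the sum of these coefficients over all $I\subset J$ and all $m\in L_I$. By Lemma~\ref{series}(iv) this sum converges absolutely and uniformly, also for $\delta=0$.

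We claim that $b^0_\alpha=b_\alpha$. Let $j\in\RR$. The smooth function $\rho(y)=\int_{-y}^\infty\varphi$ equals $1$ for $y\geq0$ and $0$ for $y\leq-1$. For $\operatorname{Re}z>0$ we have $\int\rho(y)e^{-zy}dy=\Phi_j(z)/z$. Poisson summation gives
\[
\sum_{k\in\Z}\frac{\Phi_j\bigl(z-2\pi i(u+k)\bigr)}{z-2\pi i(u+k)}=\frac1{1-\ee(u)e^{-z}},
\]
and this is an identity of meromorphic functions.

The sets $L_I$ with $I\subset J$ partition $L\cap\dd_J$. Sum first over a coset of $\bigoplus_{j\in J\cap\RR}\Z X_j$. The phase is constant on the coset, because $h_j\in\Z$ for $j\in\RR$. By the identity above, the result is the corresponding term of \eqref{balpha}. This proves the claim, and also the convergence stated in the theorem.

\medskip\noindent\textit{(b) The dependence on $\delta$.}
For $j\notin\RR$, the Taylor coefficients of $\Phi_j-1$ at $-2\pi im_j$ are $\ll\min(1,\delta M(m))$. Split the sum at $M(m)=\delta^{-1/2}$ and use Lemma~\ref{series}(iv). We get $b^\delta_\alpha-b_\alpha\ll\delta^{c}$ for some $c>0$. Now fix $A\geq n$ so that $\delta^ct^n\leq1$.

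\medskip\noindent\textit{(c) Smoothing changes few points.}
Let $\mu\in L^*$. For $j\in\RR$ the number $\langle\mu,X_j\rangle+h_j$ is an integer, so increasing $h_j$ by less than $1$ does not change $y_j(\mu)$. Hence $f(\mu)=\chi_h(\mu)$, unless $|\mu|\ll t$ and $|\langle\mu,X_j\rangle+h_j|\leq\delta$ for some $j\notin\RR$. Both functions are bounded.

To count these points, fix such a $j$ and a maximal cone $\sigma\ni j$. Let $\psi\geq0$ be a Schwartz function with $\psi\geq1$ on $[-1,1]$ and with Fourier transform supported in $[-1,1]$. For a suitable constant $C\geq1$, the indicator function of the slab is at most
\[
\psi\Bigl(\frac{\langle\mu,X_j\rangle+h_j}{\delta}\Bigr)\prod_{i\in\sigma\setminus\{j\}}\psi\Bigl(\frac{\langle\mu,X_i\rangle}{Ct}\Bigr).
\]
By Poisson summation, the number of lattice points in the slab is
\begin{equation}\label{slab}
\ll\delta t^{n-1}\cdot\#\{m\in L\mid|m_j|\leq1/\delta,\ |m_i|\leq1/t\text{ for }i\in\sigma\setminus\{j\}\}.
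\end{equation}
The vector $m=0$ contributes at most $1$. Any other $m$ in this set has $W_\sigma(m)\gg\delta t^{n-1}$. It is not a multiple of the irrational vector $X_j$, so it is bad in $\sigma$. Lemma~\ref{series}(i) now gives
\[
\mathcal N(h)=\sum_{\mu\in L^*}f(\mu)+O(t^{\kappa+\eps}).
\]

\medskip\noindent\textit{(d) Poisson summation.}
We have $\sum_{\mu\in L^*}f(\mu)=\sum_{m\in L}\hat f(m)$. By Lemmas~\ref{fourier}(iii) and~\ref{series}(i), this equals
\[
\sum_{|\alpha|\leq n}b_\alpha^{\delta,t}\,\partial^\alpha\Vol(h)+O(t^{\kappa+\eps}).
\]
Here $b_\alpha^{\delta,t}$ is the sum of the coefficients of $z^\alpha$ in the series $\TT_{I,m}$ with $m\in L_I$ and $\eta(m)>K/t$. Note that $\partial^\alpha\Vol(h)\ll t^{n-|\alpha|}$.

If $|\alpha|\geq n-\kappa$, then \eqref{coef} and Lemma~\ref{series}(ii) give $b_\alpha^{\delta,t}\ll t^{\kappa+|\alpha|-n+\eps}$. So this term goes into the error.

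If $|\alpha|<n-\kappa$, then \eqref{coef} and Lemma~\ref{series}(iii) give $b_\alpha^{\delta,t}-b_\alpha^\delta\ll t^{\kappa+|\alpha|-n+\eps}$. By Step (b) we may then replace $b_\alpha^\delta$ with $b_\alpha$. \qed

\section{The order of the discrepancy}

We now compare the number of points with the volume, in a setting that includes quasilattices. Let $\dd=\dd'\oplus\dd''$ be a splitting, not necessarily rational, and let $\Sigma=\Sigma'\times\Sigma''$ be an algebraic fan. Its polytopes are products $\D'\times\D''$. The projection of $L^*$ to $\dd'^*$ is a quasilattice. The points of this quasilattice whose second component lies in the window $\D''$ form a cut-and-project set, and $\#((\D'\times\D'')\cap L^*)$ counts, with multiplicity, those that lie in $\D'$. Upper bounds for the fluctuations of such counts under Diophantine conditions are given, for example, in \cite{hkw}.

Let $D(t)$ be the supremum of $|\#(\D(h)\cap L^*)-\Vol(h)|$ over all $h\in\overline\KK$ with $\operatorname{diam}\D'\leq t$ and $\operatorname{diam}\D''\leq1$. Put
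\[
\Theta=\max\Bigl(n-|I|-|J|\,\frac{\dim S-\dim(S\cap\dd_I)}{\dim(S\cap\dd_J)}\Bigr).
\]
The maximum is taken over the cones $J\subset I$ with $\dd_I\supset\dd''$, and the rational subspaces $S$ with $S\cap\dd_J\neq0$. Taking $J=I$ maximal shows that $\Theta\geq0$.

\begin{thm}[The exponent of the discrepancy]\label{disc}
For $t\geq1$ we have $t^{\Theta}\ll D(t)\ll t^{\Theta+\eps}$. If $\dd''=0$, then $\Theta=\theta$.
\end{thm}

\begin{proof}
Put $t_j=t$ for the rays of $\Sigma'$ and $t_j=1$ for those of $\Sigma''$. Take $\delta_j=\delta=t^{-n}$ for all $j$. In this proof $W_\sigma$ is defined with $\min(t_j,1/|\xi_j|)$ in its numerator.

\medskip\noindent\textit{(a) Reduction to boxes.}
After a lattice translation we have $h_j\ll t_j$. Lemma~\ref{fourier}(ii), applied to the two factors, gives $\hat f(m)\ll\sum_\sigma W_\sigma(m)$. Also $\hat f(0)=\Vol(h)+O(1)$. The argument leading to \eqref{slab}, with $t_i$ in place of $t$ and now applied to every $j$, bounds the effect of the smoothing by $O(1+\sum_\sigma\sum_{m\neq0}W_\sigma(m))$. Hence
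\[
D(t)\ll1+\sum_\sigma\sum_{m\neq0}W_\sigma(m).
\]
We sum dyadically, as in Lemma~\ref{series}(i). The upper bound then follows from this claim: if a box $B=\{|x_j|\leq T_j\}$ with $T_j\geq1/t_j$ contains a nonzero point of $L$, and $M=\max(2,t,T_j)$, then
\[
\#(B\cap L)\ll M^\eps t^\Theta\prod T_j .
\]

\medskip\noindent\textit{(b) Proof of the claim.}
If the claim fails, it fails along a sequence with $q=M\to\infty$, $t=q^{\gamma+o(1)}$ and $T_j=q^{c_j+o(1)}$. Take $S$ from Lemma~\ref{box}, and define $s$, $a(u)$, $k(u)$ as in Lemma~\ref{small}. We have $N_u=\dd$ for $u<-\gamma$, and $N_u\supset\dd''$ for $u<0$. By \eqref{w},
\[
w(S)-w(\dd)=\int_{-\gamma}^0\bigl(n-k(u)-s+a(u)\bigr)du-\int_0^\infty\bigl(k(u)-a(u)\bigr)du .
\]
The inequality $w(S)\geq0$ says that $\int_0^\infty a\geq\int_{-\gamma}^0(s-a)$.

Let $p\geq1$ be the minimum of $k(u)/a(u)$ over the $u\geq0$ with $a(u)>0$. Then
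\[
w(S)-w(\dd)\leq\int_{-\gamma}^0\bigl(n-k(u)-p\,(s-a(u))\bigr)du\leq\gamma\Theta .
\]
For the last step, take $\dd_I=N_u$, and let $\dd_J$ be the space that realizes $p$. If $a$ vanishes on $[0,\infty)$, then $a(u)=s$ for $u<0$, and the same bound holds with $J=I$. In both cases Lemma~\ref{box} contradicts the failure of the claim.

\medskip\noindent\textit{(c) The lower bound.}
Let $(J,I,S)$ realize $\Theta$. Choose $\sigma\supset I$ and put
\[
\nu=\frac{\dim S-\dim(S\cap\dd_I)}{\dim(S\cap\dd_J)}.
\]
Give the weight $\nu$ to the indices in $J$, the weight $0$ to those in $I\setminus J$, and the weight $-1$ to the others. Then $w(S)=0$. By Minkowski's first theorem in $S$, a fixed multiple of $\Pi(t)$ contains a nonzero $m\in L$. For this vector
\[
\prod_{j\in\sigma}\min(t_j,1/|m_j|)\gg t^{n-|I|-\nu|J|}=t^\Theta .
\]
By scaling a fixed point of $\KK$, we find $h\in\KK$ and a constant $c>0$ such that $h$ remains in $\KK$, within the diameter bounds, when each $h_j$ is increased by at most $ct_j$. For $j\in\sigma$, take the finite difference of $\chi_h$ in the variable $h_j$, with step $r_j=\min(ct_j,1/(2|m_j|))$.

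By \eqref{chi}, the result of these $n$ differences is the indicator function of a parallelepiped with sides $r_j$. Its Fourier transform at $m$ has modulus $\gg\prod r_j\gg t^\Theta$. So $|\hat\chi_{h'}(m)|\gg t^\Theta$ for one of the $2^n$ vectors $h'$ involved. Up to conjugation, $\hat\chi_{h'}(m)$ is a nonconstant Fourier coefficient of the periodic function $x\mapsto\#((\D(h')+x)\cap L^*)$. Hence $D(t)\gg t^\Theta$.

\medskip\noindent\textit{(d) The case $\dd''=0$.}
Taking $J=I$ gives $\Theta\geq\theta$. Conversely, put $p=(n-\theta)/\dim S$. By the definition of $\theta$ we have $|I|\geq p\dim(S\cap\dd_I)$ and $|J|\geq p\dim(S\cap\dd_J)$. So the expression that defines $\Theta$ is at most $n-p\dim S=\theta$.
\end{proof}

The classical problem concerns the dilates of one polytope. There the exponent $\theta$ is attained in general.

\begin{thm}[Dilates of one polytope]\label{single}
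Let $\Sigma$ be algebraic. There are finitely many hyperplanes in $\R^d$ such that, for every $h\in\KK$ outside them,
\[
\sup_{T\leq t\leq2T}\ \sup_{x\in\dd^*}\bigl|\#\bigl((t\D(h)+x)\cap L^*\bigr)-t^n\Vol(h)\bigr|=T^{\theta+o(1)}\qquad(T\to\infty).
\]
If $\Sigma$ is the fan of a simplex, this holds for every $h\in\KK$.
\end{thm}

\begin{proof}
The upper bound follows from Theorem~\ref{disc}. For the lower bound it suffices to find $m\in L\setminus\{0\}$ and $t\in[T,2T]$ with $|\hat\chi_{th}(m)|\geq T^{\theta-O(\eps)}$.

\medskip\noindent\textit{(a) The frequency.}
Let $(I,S)$ realize $\theta$. Put $E=S\cap\dd_I$, $k=|I|$, $s=\dim S$, $a=\dim E$ and $\nu=(s-a)/a$. Fix $\xi^0\in E$ outside all the proper subspaces of $E$ of the form $E\cap\dd_J$. If $J$ carries $\xi^0$, then $E\subset\dd_J$, so $|J|\geq k$ by the maximality of the pair $(I,S)$. In particular $I$ carries $\xi^0$.

Choose an algebraic basis of $S$ that contains a basis of $E$. Give the weight $\nu$ to the vectors in $E$ and the weight $-1$ to the others. For a rational subspace $R\subset S$,
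\[
w(R)=\frac sa\dim(R\cap E)-\dim R\leq0,
\]
again by maximality, and $w(S)=0$. Apply Lemma~\ref{box} in the space $S$, with all the weights lowered by an arbitrary positive constant. It shows that the first minimum of $\Pi(q)\subset S$ is at least $q^{-o(1)}$. By Minkowski's second theorem the last minimum is then at most $q^{o(1)}$. So every point of $S$ differs from a lattice point by an element of $q^{o(1)}\Pi(q)$.

Take $q=T^{1+\eps}$ and $Y=q^{\nu+\eps}$, and approximate the point $Y\xi^0$. We obtain $m\in L\setminus\{0\}$ and $\xi\in E$ with
\[
\xi=Y(\xi^0+o(1)),\qquad m-\xi=o(1/T).
\]
For large $T$ the same cones carry $\xi$ and $\xi^0$, and the nonzero coordinates of $\xi$ are comparable to $Y$.

\medskip\noindent\textit{(b) The Fourier coefficient.}
Use the functions $V_\sigma$ of Lemma~\ref{fourier}, with $\delta_j=0$ and with $th$ in place of $h$, where $t\in[T,2T]$. On the circle $|z|=1/T$, the values of $V_\sigma$ at $-2\pi im+zg$ and at $-2\pi i\xi+zg$ differ by a factor $1+o(1)$. They are $\ll T^{n-k}Y^{-k}$. So $\hat\chi_{th}(m)=\hat\chi_{th}(\xi)+o(T^{n-k}Y^{-k})$. Lemma~\ref{fourier}(i) then gives
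\[
\hat\chi_{th}(m)=t^{n-k}\sum_J\ee(-t\,\xi^J\!\cdot h)\Bigl(\prod_{j\in J}\frac{\partial_j}{-2\pi i\xi^J_j}\Bigr)\Vol(h)+o(T^{n-k}Y^{-k}).
\]
Here $J$ runs over the cones of dimension $k$ that carry $\xi^0$, and $\xi^J\in\R^d$ is the vector of coordinates of $\xi$ in $J$.

Exclude the hyperplanes $\bigl((\xi^0)^J-(\xi^0)^I\bigr)\cdot h=0$, for $J\neq I$. Multiply by $\ee(t\,\xi^I\!\cdot h)$ and average over $t\in[T,2T]$. The terms with $J\neq I$ oscillate with a frequency comparable to $Y$, so their averages are $o(T^{n-k}Y^{-k})$. The term $J=I$ has average $\gg T^{n-k}Y^{-k}$ in modulus, because $\prod_{j\in I}\partial_j\Vol(h)>0$. Finally, $T^{n-k}Y^{-k}=T^{\theta-O(\eps)}$.

The vector $(\xi^0)^J-(\xi^0)^I$ is a nonzero linear relation among the $X_j$. For a simplex it is a multiple of the unique positive relation, so the corresponding hyperplane does not meet $\KK$.
\end{proof}

\medskip\noindent\textbf{Example~\ref{cone} resumed.}
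Let $S_\xi$ be the smallest rational subspace that contains $\xi$, and let $\rho=\dim S_\xi$. If $S\cap\dd_I$ is irrational, then $I$ contains the ray of $-\xi$, and $S+\dd_I=S+\dd_{I\cap\RR}$. This space is rational and contains $\xi$, so \eqref{elem} gives $\kappa\leq n-\rho$. The ray of $-\xi$, paired with $S_\xi$, gives equality. Thus
\[
\kappa=n-\rho .
\]
This exponent is optimal. There are $\gg t^n$ lattice points in $\D_{2t}\setminus\D_t$, and $\langle\mu,\xi\rangle$ takes $\ll t^\rho$ values on them. So the counting function has a jump $\gg t^{n-\rho}$ in $(t,2t]$, whereas the main term in Theorem~\ref{rr} is continuous in $t$.

If $\rho=n$, the same observation verifies the first hypothesis of Corollary~\ref{general}. The number of lattice points in $\D_t$ is then a polynomial in $t$ plus $O(t^\eps)$. Take for $C$ the orthant, and let $\xi=(\omega_1,\dots,\omega_n)$ have positive algebraic entries that are linearly independent over $\Q$. With $\partial=d/dt$, we get
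\[
\#\Bigl\{x\in\N^n\Bigm|\sum\omega_ix_i\leq t\Bigr\}=\frac1{n!\,\omega_1\cdots\omega_n}\prod_{i=1}^n\frac{\omega_i\partial}{1-e^{-\omega_i\partial}}\ t^n+O(t^\eps).
\]
For $n=2$ this is the formula of Hardy and Littlewood. Summing over the orthants gives the cross-polytope considered in \cite{bo}:
\[
\#\Bigl\{x\in\Z^n\Bigm|\sum\omega_i|x_i|\leq t\Bigr\}=\frac1{n!\,\omega_1\cdots\omega_n}\prod_{i=1}^n\Bigl(\omega_i\partial\coth\frac{\omega_i\partial}2\Bigr)\,t^n+O(t^\eps).
\]

\medskip\noindent\textbf{Example~\ref{half} resumed.}
Let $S_0=\R^3\times\{0\}$. The vectors $X_1,X_2,X_3$ are general vectors of a general hyperplane containing $S_0$. A determinant formed from some of the $X_j$ and some rational vectors has degree at most $6$ in the parameters. So it vanishes only if it vanishes identically. We deduce three facts:
\begin{itemize}
\item no $X_j$ lies in a rational hyperplane;
\item no $\dd_I$ with $|I|\leq4$ contains a nonzero lattice vector;
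\item no $\dd_I$ with $|I|=2$ meets a rational plane outside $0$.
\end{itemize}
Put $k=|I|$, $s=\dim S$ and $a=\dim(S\cap\dd_I)\geq1$. If $a=k$ or $a=s$, the first two facts give $ks/a=5$. Otherwise $k,s\geq a+1$. For $a=1$ the third fact then gives $ks/a\geq6$. For $a\geq2$ we have $ks/a\geq(a+1)^2/a\geq9/2$. The value $9/2$ is attained by $I=\{1,2,3\}$ and $S=S_0$. Hence $\theta=\kappa=1/2$. By Theorem~\ref{single}, the discrepancy of the dilates of this simplex has order $t^{1/2+o(1)}$.

\begin{remark}
Three limits of these results should be noted. First, the constants are ineffective, because those in Schmidt's theorem are. Second, some Diophantine hypothesis is needed, as triangles with Liouville slopes already show. Third, we have proved that the exponent $\kappa$ in Theorem~\ref{rr} is optimal in Example~\ref{cone}, and whenever $\kappa=\theta$, since the main term is then the volume. We do not claim that it is optimal for every fan.
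\end{remark}

\begin{thebibliography}{99}
\bibitem{b} F. Battaglia, Convex polytopes and quasilattices from the symplectic viewpoint, \emph{Comm. Math. Phys.} 269 (2007), 283--310.
\bibitem{bo} B. Borda, Lattice points in algebraic cross-polytopes and simplices, \emph{Discrete Comput. Geom.} 60 (2018), 145--169.
\bibitem{bv} M. Brion, M. Vergne, Lattice points in simple polytopes, \emph{J. Amer. Math. Soc.} 10 (1997), 371--392.
\bibitem{dlr} R. Diaz, Q.-N. Le, S. Robins, Fourier transforms of polytopes, solid angle sums, and discrete volume, arXiv:1602.08593.
\bibitem{fw} G. Faltings, G. W\"ustholz, Diophantine approximations on projective spaces, \emph{Invent. Math.} 116 (1994), 109--138.
\bibitem{gu} V. Guillemin, Riemann--Roch for toric orbifolds, \emph{J. Differential Geom.} 45 (1997), 53--73.
\bibitem{hl} G. H. Hardy, J. E. Littlewood, Some problems of Diophantine approximation: the lattice-points of a right-angled triangle, \emph{Proc. London Math. Soc.} (2) 20 (1922), 15--36.
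\bibitem{hkw} A. Haynes, M. Kelly, B. Weiss, Equivalence relations on separated nets arising from linear toral flows, \emph{Proc. London Math. Soc.} 109 (2014), 1203--1228.
\bibitem{ksw} Y. Karshon, S. Sternberg, J. Weitsman, Euler--Maclaurin with remainder for a simple integral polytope, \emph{Duke Math. J.} 130 (2005), 401--434.
\bibitem{kp} A. G. Khovanskii, A. V. Pukhlikov, A Riemann--Roch theorem for integrals and sums of quasipolynomials over virtual polytopes, \emph{St. Petersburg Math. J.} 4 (1993), 789--812.
\bibitem{la} J. Lawrence, Polytope volume computation, \emph{Math. Comp.} 57 (1991), 259--271.
\bibitem{p} E. Prato, Simple non-rational convex polytopes via symplectic geometry, \emph{Topology} 40 (2001), 961--975.
\bibitem{sch} W. M. Schmidt, \emph{Diophantine Approximation}, Lecture Notes in Math. 785, Springer, 1980.
\bibitem{sk} M. M. Skriganov, Ergodic theory on $SL(n)$, Diophantine approximations and anomalies in the lattice point problem, \emph{Invent. Math.} 132 (1998), 1--72.
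\bibitem{sp} D. C. Spencer, The lattice points of tetrahedra, \emph{J. Math. Phys. Mass. Inst. Tech.} 21 (1942), 189--197.
\bibitem{va} A. N. Varchenko, Combinatorics and topology of the arrangement of affine hyperplanes in the real space, \emph{Funct. Anal. Appl.} 21 (1987), 9--19.
\end{thebibliography}

\end{document}
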